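\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[An explicit subsolution for the Chern-Simons model]
{An explicit subsolution for the Chern-Simons model on lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hua, Huang and Wang \cite{HHW} that
the self-dual Chern-Simons equation on $\Z^n$, $n\geqslant2$, has a maximal
topological solution with exponential decay. The proof uses one explicit
subsolution and a pointwise iteration, and it removes the loss of $\epsilon$
in the decay rate.
\end{abstract}

\maketitle

\section{Introduction}

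Self-dual vortices in planar gauge theories are governed by elliptic equations
with exponential nonlinearities. Two basic examples are the Chern-Simons
equation
\begin{equation}\label{CS}
\Delta u=\lambda e^u(e^u-1)+g
\end{equation}
and the Abelian Higgs equation
\begin{equation}\label{AH}
\Delta u=\lambda(e^u-1)+g.
\end{equation}
In both, $\lambda>0$, and $g=4\pi\sum_{j=1}^Mn_j\delta_{p_j}$ is a sum of Dirac
masses at distinct points $p_j$ with positive integer multiplicities $n_j$.
The topological solutions are those which tend to $0$ at infinity.

On $\R^2$, the theory of \eqref{AH} is developed in the book of Jaffe and
Taubes \cite{JT}, and topological solutions of \eqref{CS} were found by Wang
\cite{Wang} and by Spruck and Yang \cite{SY}. Caffarelli and Yang \cite{CY}
treated the doubly periodic case.

On graphs, Huang, Lin and Yau \cite{HLY} studied \eqref{CS} in the finite case.
Hua, Huang and Wang \cite{HHW} then constructed topological solutions of both
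equations on $\Z^n$, $n\geqslant2$. They solve Dirichlet problems for
\eqref{CS} on an exhausting sequence of finite sets and bound the solutions
uniformly. Their first proof of this bound uses the isoperimetric inequality,
and their second uses an energy functional and a Gagliardo-Nirenberg-Sobolev
inequality. A further comparison argument gives the decay. The result has since
been extended to generalized Chern-Simons equations \cite{HK,Hou}, to a
skew-symmetric system \cite{Liu} and to the Tzitz\'eica equation \cite{YZ}. The
exhaustion scheme is retained in \cite{Hou,Liu,YZ}. The purpose of this paper
is to prove the theorem of \cite{HHW} directly on the whole lattice.

For $x\in\Z^n$ let $d(x)=\sum_{i=1}^n|x_i|$, and for $u:\Z^n\to\R$ let
\[
\Delta u(x)=\sum_{y:\,d(y-x)=1}\bigl(u(y)-u(x)\bigr).
\]
From now on $p_j\in\Z^n$, and $\delta_{p_j}$ is the indicator function of
$\{p_j\}$. We prove the following form of \cite[Theorem 1.1]{HHW}.

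\begin{theorem}\label{thm:CS}
Let $n\geqslant2$, $\lambda>0$ and $m=\ln(1+\frac{\lambda}{2n})$. There are a
solution $u$ of \eqref{CS} on $\Z^n$ and a constant $T>0$ such that
\[
-Te^{-md(x)}\leqslant u(x)\leqslant0,\qquad x\in\Z^n.
\]
In particular, $u$ is topological and belongs to $l^p(\Z^n)$ for all
$1\leqslant p\leqslant\infty$. Moreover, $u$ is maximal: $w\leqslant u$ for
every solution $w$ of \eqref{CS} that is bounded above.
\end{theorem}

In \cite{HHW} the decay is $O(e^{-m(1-\epsilon)d(x)})$ for $0<\epsilon<1$, and
maximality is proved among topological solutions. Theorem~\ref{thm:CS} contains
both statements. Some restriction on $w$ is necessary, see
Remark~\ref{rem:max}.

The main step is to check that, for suitable constants $A,T>0$, the function
\begin{equation}\label{v}
v(x)=-\ln\left(1+\frac{Te^{-md(x)}}{(1+|x|^2)^A}\right)
\end{equation}
is a subsolution of \eqref{CS} on all of $\Z^n$, where $|x|$ is the Euclidean
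norm. Write $v=-\ln(1+Te^{-h})$. We first choose $A$ so that $\Delta h>g$.
Outside a finite set independent of $T$, the increments of $h$ are close to
$\pm m$, and this makes $v$ a subsolution there for every $T$. On the finite
set, $\Delta v\to\Delta h$ and $e^v\to0$ as $T\to\infty$, so any large $T$
works. A pointwise iteration starting from $0$ then decreases to the maximal
solution $u$, and the inequality $v\leqslant u\leqslant0$ is already the decay
estimate. Thus we need no Dirichlet problem, exhaustion, functional inequality
or separate proof of decay.

The tools are classical. The shape of \eqref{v} is suggested by Taubes'
background function $-\sum_j\ln(1+\mu|x-p_j|^{-2})$, see \cite{JT}, and by the
domain wall $\phi(t)=-\ln(1+e^{-t})$, which solves $\phi''=e^\phi(e^\phi-1)$,
see \cite{JLW}. Logarithmic test functions are standard in the study of planar
random walks, see e.g. \cite{Pop}. Monotone iteration above a subsolution was
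applied to \eqref{CS} in \cite{CY,HLY}, and a pointwise iteration on lattices
appears, for instance, in \cite[Lemma 5.1]{CHX}. Our contribution is the
subsolution \eqref{v}, which is available for every $\lambda>0$ and every
configuration of vortices.

As observed in \cite{HHW}, the solution $u$ is a subsolution of \eqref{AH}. We
therefore also recover \cite[Theorem 1.2]{HHW}, again without $\epsilon$.

\begin{theorem}\label{thm:AH}
For $n\geqslant2$, there is exactly one topological solution $u'$ of \eqref{AH}
on $\Z^n$. With $u$ and $m$ as in Theorem~\ref{thm:CS}, we have
$u\leqslant u'\leqslant0$. Hence $u'=O(e^{-md(x)})$, and $u'\in l^p(\Z^n)$ for
all $1\leqslant p\leqslant\infty$.
\end{theorem}

Section~\ref{sec:pre} contains the notation and two elementary inequalities.
Theorem~\ref{thm:CS} is proved in Section~\ref{sec:CS}, and
Theorem~\ref{thm:AH} in Section~\ref{sec:AH}. The proofs use no result from the
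references.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation on $\Z^n$}

Let $n\geqslant2$, and let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. We
write $y\sim x$ if $y$ is one of the $2n$ points $x\pm e_i$, and
$\nabla_{xy}h=h(y)-h(x)$. For $h:\Z^n\to\R$ we put
\[
Q_h(x)=\sum_{y\sim x}\left(e^{\nabla_{xy}h}+e^{-\nabla_{xy}h}-2\right).
\]

Both \eqref{CS} and \eqref{AH} have the form $\Delta u=f(u)+g$, where
$g\geqslant0$ has finite support and $f(t)$ is $\lambda e^t(e^t-1)$ or
$\lambda(e^t-1)$. In either case,
\begin{equation}\label{f}
f(0)=0,\qquad f>0\ \text{ on }(0,\infty),\qquad
f'\leqslant\lambda\ \text{ on }(-\infty,0].
\end{equation}

\begin{definition}
A subsolution of $\Delta u=f(u)+g$ is a function $w:\Z^n\to\R$ with
$\Delta w\geqslant f(w)+g$ at every vertex.
\end{definition}

\subsection{Two elementary inequalities}

The first lemma is the only place where we use $n\geqslant2$.

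\begin{lemma}\label{lm:log}
The function $\psi(x)=\ln(1+|x|^2)$ satisfies $\Delta\psi>0$ on $\Z^n$, and
$\max_{y\sim x}|\nabla_{xy}\psi|\to0$ as $d(x)\to\infty$.
\end{lemma}

\begin{proof}
Put $q=1+|x|^2$. Then $1+|x\pm e_i|^2=q+1\pm2x_i$. The ratio of this number to
$q$ tends to $1$ as $d(x)\to\infty$, which is the second assertion.

For the first, we pair opposite neighbours and use
$\prod_i(1-a_i)\geqslant1-\sum_ia_i$ with $a_i=4x_i^2/(q+1)^2\in[0,1]$. Since
$\sum_ix_i^2=q-1$, we get
\begin{align*}
\prod_{y\sim x}(1+|y|^2)&=\prod_{i=1}^n\left[(q+1)^2-4x_i^2\right]\\
&\geqslant(q+1)^{2n-2}\left[(q+1)^2-4(q-1)\right]\\
&=(q+1)^{2n-4}\left(q^4+2q^2+8q+5\right)>q^{2n}.
\end{align*}
Taking logarithms gives $\Delta\psi(x)>0$.
\end{proof}

The second lemma takes the place of the chain rule.

\begin{lemma}\label{lm:chain}
Let $h:\Z^n\to\R$, $T>0$ and $v=-\ln(1+Te^{-h})$. Then
\begin{equation}\label{chain}
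\Delta v\geqslant(1-e^v)\,\Delta h+e^v(e^v-1)\,Q_h.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\sim x$, and put $\rho=e^{v(x)}\in(0,1)$ and $s=\nabla_{xy}h$. Since
$\rho Te^{-h(x)}=1-\rho$, we have
\[
e^{-\nabla_{xy}v}=\rho+(1-\rho)e^{-s}
=1-(1-\rho)(1-e^{-s})=e^{-s}\left[1+\rho(e^s-1)\right].
\]
Applying $\ln(1+z)\leqslant z$ to the last two expressions gives
\[
\nabla_{xy}v\geqslant(1-\rho)(1-e^{-s})\qquad\text{and}\qquad
\nabla_{xy}v\geqslant s-\rho(e^s-1).
\]
Multiply the first inequality by $\rho$ and the second by $1-\rho$, and add:
\[
\nabla_{xy}v\geqslant(1-\rho)s+\rho(\rho-1)(e^s+e^{-s}-2).
\]
The sum over $y\sim x$ is \eqref{chain}.
\end{proof}

\section{Existence for the Chern-Simons equation}\label{sec:CS}

We first reduce the problem to finding a subsolution.

\begin{lemma}\label{lm:iter}
Let $f\in C^1(\R)$ satisfy \eqref{f}, and suppose that $\Delta u=f(u)+g$ has a
subsolution that is bounded above. Then it has a solution $u\leqslant0$ such
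that $w\leqslant u$ for every subsolution $w$ that is bounded above.
\end{lemma}

\begin{proof}
Let $w$ be any subsolution with $\sigma=\sup w<\infty$. For every $x$,
\[
f(w(x))\leqslant\Delta w(x)\leqslant2n(\sigma-w(x)).
\]
Letting $w(x)\to\sigma$ gives $f(\sigma)\leqslant0$. Hence $\sigma\leqslant0$,
that is, $w\leqslant0$.

For $\varphi:\Z^n\to\R$, define
$S\varphi=\varphi+\frac{1}{2n+\lambda}(\Delta\varphi-f(\varphi)-g)$. Then
$w\leqslant Sw$ and $S0\leqslant0$. Also,
\[
(2n+\lambda)\,S\varphi(x)
=\sum_{y\sim x}\varphi(y)+\lambda\varphi(x)-f(\varphi(x))-g(x),
\]
and $\lambda t-f(t)$ is nondecreasing for $t\leqslant0$. So $S$ preserves the
order between nonpositive functions. Put $u_0=0$ and $u_{k+1}=Su_k$. By
induction,
\[
w\leqslant u_{k+1}\leqslant u_k\leqslant0,\qquad k\geqslant0.
\]
Thus $u_k$ converges pointwise to a function $u$ with
$w\leqslant u\leqslant0$, and $u$ does not depend on $w$. Since $S\varphi(x)$
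is a continuous function of finitely many values of $\varphi$, we have $Su=u$,
which is the equation.
\end{proof}

Next we choose the constants in \eqref{v}.

\begin{lemma}\label{lm:sub}
There exist $A,T>0$ for which the function $v$ in \eqref{v} is a subsolution of
\eqref{CS}.
\end{lemma}

\begin{proof}
Since $g$ has finite support, Lemma~\ref{lm:log} allows us to fix $A>0$ with
$A\Delta\psi>g$ on $\Z^n$. Let $h=A\psi+md$, so that $v=-\ln(1+Te^{-h})$. The
inequality $|t+1|+|t-1|\geqslant2|t|$ gives $\Delta d\geqslant0$, and hence
\[
\Delta h>g\geqslant0\quad\text{on }\Z^n.
\]
On every edge $\nabla_{xy}d=\pm1$. So Lemma~\ref{lm:log} also gives
\[
\lim_{d(x)\to\infty}Q_h(x)=2n(e^m+e^{-m}-2)<2n(e^m-1)=\lambda.
\]
Therefore the set
\[
\Omega=\{x\in\Z^n:\ Q_h(x)>\lambda\ \text{ or }\ g(x)>0\}
\]
is finite, and it does not depend on $T$.

Outside $\Omega$, since $0<e^v<1$, the inequality \eqref{chain} shows that for
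every $T>0$,
\[
\Delta v\geqslant\lambda e^v(e^v-1)=\lambda e^v(e^v-1)+g.
\]
At a vertex of $\Omega$, let $T\to\infty$. Then $e^v\to0$, so the right side of
\eqref{chain} tends to $\Delta h$, while $\lambda e^v(e^v-1)+g$ tends to
$g<\Delta h$. As $\Omega$ is finite, one sufficiently large $T$ gives
$\Delta v\geqslant\lambda e^v(e^v-1)+g$ on all of $\Omega$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Let $v<0$ be the subsolution of Lemma~\ref{lm:sub}. By Lemma~\ref{lm:iter},
the equation \eqref{CS} has a solution $u\leqslant0$ which dominates $v$ and
every solution that is bounded above. By \eqref{v} and $\ln(1+z)\leqslant z$,
\[
0\geqslant u(x)\geqslant v(x)\geqslant-Te^{-md(x)}.
\]
Finally,
$\sum_{x\in\Z^n}e^{-md(x)}=\bigl(\sum_{k\in\Z}e^{-m|k|}\bigr)^n<\infty$, so
$u\in l^1(\Z^n)\subset l^p(\Z^n)$ for $1\leqslant p\leqslant\infty$.
\end{proof}

\begin{remark}\label{rem:max}
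No solution dominates all solutions of \eqref{CS} on $\Z^n$. Indeed, the
equation for $w$ at $x$ can be solved for $w(x+e_1)$ or for $w(x-e_1)$. So
arbitrary data on the hyperplanes $\{x_1=0\}$ and $\{x_1=1\}$ extend, layer by
layer, to a solution, as noted in \cite{HLZ}. In particular, $w(0)$ can be any
real number.
\end{remark}

\section{Existence for the Abelian Higgs equation}\label{sec:AH}

The deduction follows \cite{HHW}, with Lemma~\ref{lm:iter} supplying the
iteration.

\begin{proof}[Proof of Theorem~\ref{thm:AH}]
Since $e^t(e^t-1)\geqslant e^t-1$, the function $u$ of Theorem~\ref{thm:CS} is
a subsolution of \eqref{AH}. Lemma~\ref{lm:iter} gives a solution $u'$ of
\eqref{AH} with $u\leqslant u'\leqslant0$, and $u'$ inherits the decay and the
summability of $u$.

Let $w_1,w_2$ be topological solutions of \eqref{AH}. If $w_1-w_2$ is positive
somewhere, then it attains a positive maximum, because it tends to $0$ at
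infinity. At a maximum point,
\[
0\geqslant\Delta(w_1-w_2)=\lambda(e^{w_1}-e^{w_2})>0,
\]
which is impossible. So $w_1\leqslant w_2$, and $w_1=w_2$ by symmetry.
\end{proof}

\end{document}
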